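\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Gn}{\overline{G}_n}

\title{A dual certificate for optimal edge cover\\ in the random complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the edges of the complete graph have independent exponential costs of mean one, the expected cost of the cheapest edge cover tends to $W(1)+W(1)^2/2$. Khandwawala and Sundaresan proved this by the objective method, and showed that belief propagation attains the limit. We give a short, self-contained proof of both statements and of their bipartite versions. The main step is deterministic: after any odd number of iterations, the messages yield a feasible solution of the dual linear program. The optimum therefore lies between two local quantities, whose means are estimated by two calculations with a Poisson process.

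\medskip\noindent
\emph{AMS subject classifications.} Primary 60C05; secondary 68Q87, 90C27.

\noindent
\emph{Key words.} Belief propagation, duality, edge cover, Poisson weighted infinite tree.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph whose edges carry costs $\xi_e\ge0$. A set $F\subset E$ is an \emph{edge cover} if every vertex is an endpoint of some edge of $F$. We write $\xi(F)=\sum_{e\in F}\xi_e$. Cheap edge covers are used, for instance, to align the constituents of a sentence with those of its translation \cite{PL}. We study them on the complete graph $K_n$ and the complete bipartite graph $K_{n,n}$, with independent exponential costs of mean $1$.

\subsection*{An example of a dual certificate}
Suppose that each vertex is given a \emph{price} $y_v\ge0$, and that $y_u+y_v\le\xi_{uv}$ on every edge. Such prices are the feasible solutions of the dual linear program. Every edge cover $F$ then satisfies
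\begin{equation}\label{eq:dual}
\xi(F)\ge\sum_{uv\in F}(y_u+y_v)\ge\sum_{v\in V}y_v .
\end{equation}
For example, let $m_v$ be the cost of the cheapest edge at $v$, and take $y_v=m_v/2$. The cheapest edges also form a cover, so the optimum lies between $\frac12\sum_v m_v$ and $\sum_v m_v$. On $K_n$ the means of these bounds tend to $1/2$ and $1$. We shall see that belief propagation (BP) supplies better prices as well as better covers, and closes the gap.

The true limit is $W(1)+W(1)^2/2\approx0.728$, where the Lambert value $W(1)\approx0.567$ is the solution of $c=e^{-c}$. Its bipartite counterpart was found by Hessler and W\"astlund \cite{HW}, and W\"astlund \cite{Was} gave another derivation. Khandwawala and Sundaresan \cite{KS} proved the limit together with the asymptotic optimality of BP. Our purpose is to prove their main theorems more simply.

The proof in \cite{KS} follows the objective method of Aldous \cite{Ald92,Ald01} and the analysis of BP for the assignment problem by Salez and Shah \cite{SS}. Its lower bound constructs a stationary message process on an infinite tree, shows that the associated cover is optimal among involution invariant covers, and passes to a limit of the finite optimizers. Its upper bound proves that the stationary process is endogenous and that BP converges to it. We need none of these steps. Their place is taken by Lemma~\ref{lem:price}, an inequality valid on every graph, and by the convergence of the real sequence $c_{k+1}=e^{-c_k}$.

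On the algorithmic side, connections between BP and linear programming are well known; see \cite{BSS,SMW} for matching and \cite{PS} for edge cover. The idea of reading a dual solution from messages also has precedents. Lelarge \cite[Theorem~2]{Lel} obtains a fractional vertex cover from any unweighted matching messages that are invariant under two updates. Bayati, Borgs, Chayes, Kanoria and Montanari \cite{BBCKM} obtain dual optima for weighted matching from the fixed points of a related bargaining dynamics. Our prices are in the same spirit. What matters here is that they are exactly feasible at every odd iteration, whether or not the messages converge.

Finally, we compare our argument with the two other approaches to the limit, which do not address BP. Hessler and W\"astlund \cite{HW} solve a more general polymatroid flow problem. W\"astlund \cite[Section~4]{Was} lets vertices remain uncovered for a penalty and analyzes this diluted problem through a two-person game. Cao \cite{Cao} uses the same dilution to prove a central limit theorem. In that approach, as in \cite{GNS}, even and odd iterates bracket differences of optimal costs when a neighborhood is a tree, and the dilution is removed afterwards. We borrow the alternation of even and odd iterates. However, \eqref{eq:dual} is all we need to know about optimal covers, so we use neither a diluted problem nor a recursion for optimal costs.

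\section{Main results}\label{sec:main}

Throughout, $n\ge3$, and $C_n$ is the minimum cost of an edge cover of the graph under discussion. Theorems \ref{thm:limit}--\ref{thm:bip} are the main results of \cite{KS}.

\begin{theorem}\label{thm:limit}
For the complete graph $K_n$,
\[
\lim_{n\to\infty}\E\, C_n=W(1)+\frac{W(1)^2}{2}.
\]
\end{theorem}

The next result concerns the following algorithm, defined on any finite graph of minimum degree at least $2$. The message from $v$ to its neighbor $w$ at iteration $k$ is denoted by $X^k_{v\to w}$; in \cite{KS} it is $X^k_G(w,v)$.

\begin{description}
\item[Initialization:]
\[
X^0_{v\to w}=0.
\]
\item[Update rule:]
\begin{equation}\label{eq:update}
X^{k+1}_{v\to w}=\min_{u\sim v,\ u\ne w}\bigl(\xi_{uv}-X^k_{u\to v}\bigr)^+.
\end{equation}
\item[Decision rule:]
\[
\pi^k(v)=\operatorname*{arg\,min}_{u\sim v}\bigl(\xi_{uv}-X^k_{u\to v}\bigr)^+,
\qquad
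\cC^k=\{uv: v\in V,\ u\in\pi^k(v)\}.
\]
\end{description}
Here $\pi^k(v)$ is the set of all minimizers. An edge belongs to $\cC^k$ if at least one endpoint selects it, so $\cC^k$ is an edge cover.

\begin{theorem}\label{thm:bp}
For the complete graph $K_n$, the limit $\lim_{n}\E\,\xi(\cC^k)$ exists for every $k$, and
\[
\lim_{k\to\infty}\lim_{n\to\infty}\E\,\xi(\cC^k)=W(1)+\frac{W(1)^2}{2}.
\]
\end{theorem}

\begin{theorem}\label{thm:bip}
Theorems \ref{thm:limit} and \ref{thm:bp} hold for $K_{n,n}$ with the constant $2W(1)+W(1)^2$.
\end{theorem}

\section{Belief propagation on an arbitrary graph}\label{sec:det}

We call $(\xi_{uv}-X^k_{u\to v})^+$ the \emph{offer} of $u$ to $v$ at iteration $k$. The update \eqref{eq:update} reverses the coordinatewise order on message vectors. Applying it once to $X^0\le X^{k-1}$, and repeatedly to $X^0\le X^1$, gives
\begin{equation}\label{eq:mono}
X^k\le X^1\quad\text{for all }k,
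\qquad\qquad
X^{j-1}\le X^j\ \text{ and }\ X^{j+1}\le X^j\quad\text{for odd }j.
\end{equation}

\subsection{The edges of the cover}
The first lemma is a finite-time form of the criterion in \cite[Lemma~2]{KS}.

\begin{lemma}\label{lem:edge}
An edge $uv$ lies in $\cC^k$ if and only if
\begin{equation}\label{eq:edge}
\xi_{uv}\le\max\bigl(X^k_{u\to v}+X^{k+1}_{v\to u},\ X^{k+1}_{u\to v}+X^k_{v\to u}\bigr).
\end{equation}
In that case $\xi_{uv}\le X^j_{u\to v}+X^j_{v\to u}$, where $j$ is the odd member of $\{k,k+1\}$.
\end{lemma}

\begin{proof}
We have $u\in\pi^k(v)$ exactly when $(\xi_{uv}-X^k_{u\to v})^+\le X^{k+1}_{v\to u}$. The right side is nonnegative, so the positive part may be dropped. Exchanging $u$ and $v$ gives \eqref{eq:edge}, and \eqref{eq:mono} gives the last assertion.
\end{proof}

We divide the cost of each edge of $\cC^k$ equally between its endpoints, putting
\[
b^k_v=\frac12\sum_{u:\ uv\in\cC^k}\xi_{uv},
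\qquad\text{so that}\qquad
\xi(\cC^k)=\sum_v b^k_v .
\]

\subsection{The dual certificate}
List the offers to $v$ at iteration $k$, with multiplicity, and append one more entry, $m_v=\min_{u\sim v}\xi_{uv}$. Define
\[
y^k_v=\text{the average of the two smallest entries of this list.}
\]
Both $m_v$ and the offer along the cheapest edge are at most $m_v$, so $0\le y^k_v\le m_v$.

\begin{lemma}\label{lem:price}
If $j$ is odd, then $y^j_u+y^j_v\le\xi_{uv}$ for every edge $uv$.
\end{lemma}

\begin{proof}
One entry of the list at $v$ is the offer of $u$. The smallest of the other entries is $\min(m_v,X^{j+1}_{v\to u})$. Since $m_v\le\xi_{uv}$ and $X^{j+1}\le X^j$, we get
\[
2y^j_v\le\bigl(\xi_{uv}-X^j_{u\to v}\bigr)^++\min\bigl(\xi_{uv},X^j_{v\to u}\bigr).
\]
Add the same inequality with $u$ and $v$ exchanged, and use $(\xi-x)^++\min(\xi,x)=\xi$ twice.
\end{proof}

By \eqref{eq:dual}, on a finite graph we now have, for every odd $j$ and every $k$,
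\begin{equation}\label{eq:sandwich}
\sum_v y^j_v\ \le\ \min_{F\text{ edge cover}}\xi(F)\ \le\ \xi(\cC^k)=\sum_v b^k_v .
\end{equation}
It remains to estimate the means of $y^j_v$ and $b^k_v$.

\section{Belief propagation on the Poisson weighted infinite tree}\label{sec:tree}

In the Poisson weighted infinite tree $\T$ of Aldous \cite{Ald92,Ald01}, every vertex has infinitely many children. The costs of the edges to these children are the points of a rate~$1$ Poisson process on $(0,\infty)$, independently for different vertices. The root is denoted by $\phi$. We run BP on $\T$, at first reading the minima as infima.

\subsection{The law of the messages}
Set $c_0=0$ and $c_{k+1}=e^{-c_k}$. The map $c\mapsto e^{-c}$ is a contraction of $[1/e,1]$ into itself, and $c_1=1$. Hence
\begin{equation}\label{eq:c}
c_k\to W(1).
\end{equation}
The following calculation appears in \cite[Theorems 6 and 10]{KS}, and we include its proof.

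\begin{lemma}\label{lem:law}
For $k\ge1$, the message $X$ from a vertex to its parent at iteration $k$ satisfies $\P(X>x)=c_ke^{-x}$ for $x\ge0$. In particular, $\E X=c_k$ and $\E X^2=2c_k$.
\end{lemma}

\begin{proof}
A message to a parent depends only on the subtree below the sender. Thus the messages $X^k_{u\to v}$ from the children $u$ of a vertex $v$ are i.i.d.\ marks on the Poisson process of costs $\xi_{uv}$. Suppose that they have mean $c_k$, as they do for $k=0$. For $x\ge0$, count children as follows:
\begin{equation}\label{eq:counts}
N_x=\#\{u:\xi_{uv}\le x\},\qquad
N'_x=\#\{u:x<\xi_{uv}\le x+X^k_{u\to v}\}.
\end{equation}
These are independent Poisson variables with means $x$ and $c_k$. Their sum is the number of children whose offer is at most $x$. So the next message from $v$ to its parent exceeds $x$ with probability $e^{-x-c_k}=c_{k+1}e^{-x}$, and it has mean $c_{k+1}$.
\end{proof}

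The proof also shows that, almost surely, at each iteration each vertex receives only finitely many offers below any level. All the minima are therefore attained, and the definitions and lemmas of Section~\ref{sec:det} apply to $\T$.

\subsection{Evaluating the price and the cost}

\begin{lemma}\label{lem:means}
Let $k\ge0$, and let $j$ be the odd member of $\{k,k+1\}$. On $\T$,
\[
\E\,y^k_\phi=c_{k+1}\Bigl(1+\frac{c_k}{2}\Bigr)
\qquad\text{and}\qquad
\E\,b^k_\phi\le c_j\Bigl(1+\frac{c_j}{2}\Bigr).
\]
\end{lemma}

\begin{proof}
Take $v=\phi$ in \eqref{eq:counts}. The list defining $y^k_\phi$ has $N_x+N'_x+\mathbf 1\{N_x\ge1\}$ entries in $[0,x]$. So its smallest entry exceeds $x$ exactly when $N_x=N'_x=0$, and its second smallest exceeds $x$ exactly when $N_x=0$ and $N'_x\le1$. Therefore
\[
\E\,y^k_\phi=\frac12\int_0^\infty e^{-x}\bigl[e^{-c_k}+(1+c_k)e^{-c_k}\bigr]\,dx
=c_{k+1}\Bigl(1+\frac{c_k}2\Bigr).
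\]

For the cost we use the Mecke formula \cite[Chapter~4]{LP}: if $\Pi$ is a Poisson process with $\sigma$-finite intensity $\mu$ and $h\ge0$ is measurable, then
$\E\sum_{z\in\Pi}h(z,\Pi-\delta_z)=\int\E\,h(z,\Pi)\,\mu(dz)$.
Let $\Pi$ consist of the costs at the root, each marked with the subtree below its edge. The message $X^j_{u\to\phi}$ is a function of the mark of $u$. The message $X^j_{\phi\to u}$ is computed from the remaining points, by the same rule as a message to a parent. Let $X,X'$ be independent with the law in Lemma~\ref{lem:law} for iteration $j$. Then Lemma~\ref{lem:edge} gives
\[
\E\,b^k_\phi\le\frac12\int_0^\infty t\,\P(t\le X+X')\,dt
=\frac14\,\E(X+X')^2=c_j+\frac{c_j^2}{2}.\qedhere
\]
\end{proof}

\section{Belief propagation on $K_n$ and $K_{n,n}$}\label{sec:finite}

Let $\Gn$ be $K_n$ or $K_{n,n}$ with all costs multiplied by $n$, and root it at a fixed vertex $\phi$. This scaling multiplies the messages and prices by $n$ and does not change $\cC^k$.

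\subsection{Convergence for a fixed number of iterations}
The next lemma is a routine local approximation. Related statements are in \cite[Section~2.4]{Was} for the coupling, and in \cite{SS,KS} for the removal of expensive edges.

\begin{lemma}\label{lem:transfer}
Fix $k\ge0$, and let $f$ be $y^k_\phi$ or $b^k_\phi$. Then $\E f(\Gn)\to\E f(\T)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Put $L=(\log n)^2$ and $d=k+2$. Implied constants may depend on $k$. Call an edge \emph{short} if its cost is at most $2L$, and \emph{long} otherwise. Call a vertex \emph{inner} if it is joined to $\phi$ by a path of fewer than $d$ edges, all short. Let $B$ be the rooted weighted graph formed by $\phi$ and the short edges at inner vertices.

\medskip
\emph{Step 1: coupling the graphs $B$.}
Fix a rooted ordered tree of height at most $d$, with $m$ edges and with $i$ vertices at depth less than $d$. Give its edges costs in $(0,2L]$, increasing along each list of siblings. With respect to Lebesgue measure on the costs, the density of $B(\T)$ at this weighted tree is $e^{-2Li}$.

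If $m<n$, the tree has at least $(n-m)^m$ root-preserving embeddings in $\Gn$. An embedded copy equals $B(\Gn)$ when its edges have the prescribed costs and all other edges at its $i$ inner vertices are long. This involves at most $in$ edges. Each contributes a factor of at least $e^{-2L/n}$ to the density, and each tree edge contributes a further factor $1/n$. Since siblings are ordered by cost, different embeddings give disjoint events. The density of $B(\Gn)$ is therefore at least
\[
(1-m/n)^m e^{-2Li}\ge(1-m^2/n)\,e^{-2Li}.
\]
The last expression is trivially a lower bound for the density when $m\ge n$ as well.

Hence $\Gn$ and $\T$ can be coupled so that their graphs $B$ are isomorphic except with probability at most $\E M^2/n$, where $M$ is the number of edges of $B(\T)$. As $M$ counts $d$ generations of a branching process with Poisson$(2L)$ offspring, $\E M^2=O(L^{2d})$.

\medskip
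\emph{Step 2: removing the long edges.}
Call a vertex $v$ \emph{good} if
\begin{enumerate}
\item[(i)] at least two edges at $v$ have cost at most $L$, and
\item[(ii)] every long edge $uv$ satisfies $\xi_{uv}>L+X^1_{u\to v}$.
\end{enumerate}
At every iteration, a good vertex $v$ receives two offers of at most $L$, while by \eqref{eq:mono} all offers along long edges exceed $L$. So long edges may be ignored in computing its price and its outgoing messages. These messages are at most $L$, so by (ii), \eqref{eq:mono} and \eqref{eq:edge} no long edge at $v$ belongs to $\cC^k$.

Suppose that all inner vertices are good. Then $f$ is determined by the short edges at $\phi$ and the messages on them at iterations $k$ and $k+1$. When we expand these messages by \eqref{eq:update}, a message of iteration $r\ge1$ is needed only from a vertex within $d-r$ short edges of $\phi$. Such a vertex is inner. Thus $f$ is a function of $B$, and the function is the same for $\Gn$ and $\T$.

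In $\Gn$, if (i) holds at every vertex, then $X^1\le L$, so (ii) also holds at every vertex. By a union bound, the event $A$ that some vertex is not good therefore satisfies
\[
\P(A)\le2n^2e^{-L(n-2)/n},
\]
which decays faster than any power of $n$.

In $\T$, the event that $v$ is inner is independent of the subtree below $v$, and on this event all long edges at $v$ lead to children. Given that $v$ is inner, (i) fails with probability at most $(1+L)e^{-L}$. By Lemma~\ref{lem:law}, the expected number of edges violating (ii) is $\int_{2L}^\infty e^{-(t-L)}\,dt=e^{-L}$. The expected number of inner vertices is $O(L^{d-1})$, so all are good except with probability $O(L^de^{-L})$.

Consequently the event $\Delta=\{f(\Gn)\ne f(\T)\}$ has probability $O(L^{2d}/n)$.

\medskip
\emph{Step 3: taking expectations.}
Outside $A$, the value $f(\Gn)$ is at most $L$ times the number of short edges at $\phi$, which is binomial with mean at most $2L$. On $A$ we use $f(\Gn)\le\sum_u\xi_{\phi u}$, a sum whose fourth moment is $O(n^8)$. By Cauchy--Schwarz,
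\[
\E f(\Gn)^2=O(L^4)+O(n^4)\,\P(A)^{1/2}=O(L^4).
\]
A second application gives
\[
\bigl|\E f(\Gn)-\E f(\T)\bigr|\le O(L^2)\,\P(\Delta)^{1/2}+\E\bigl[f(\T)\mathbf 1_\Delta\bigr].
\]
The first term tends to $0$. So does the second, because $\P(\Delta)\to0$ and $f(\T)$ has a fixed law with finite mean by Lemma~\ref{lem:means}.
\end{proof}

\subsection{Completing the proof of Theorems \ref{thm:limit}--\ref{thm:bip}}
Let $s=1$ for $K_n$ and $s=2$ for $K_{n,n}$, so that there are $sn$ vertices. Fix $k$, and let $j$ be the odd member of $\{k,k+1\}$. Both graphs are vertex-transitive, so \eqref{eq:sandwich} gives
\[
s\,\E\,y^j_\phi(\Gn)\le\E\,C_n\le\E\,\xi(\cC^k)=s\,\E\,b^k_\phi(\Gn),
\]
where $C_n$ and $\xi(\cC^k)$ refer to the unscaled costs. By Lemma~\ref{lem:transfer}, $\lim_n\E\,\xi(\cC^k)$ exists. By Lemmas \ref{lem:means} and \ref{lem:transfer},
\begin{equation}\label{eq:final}
s\,c_{j+1}\Bigl(1+\frac{c_j}2\Bigr)
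\le\liminf_{n\to\infty}\E\,C_n
\le\limsup_{n\to\infty}\E\,C_n
\le\lim_{n\to\infty}\E\,\xi(\cC^k)
\le s\,c_j\Bigl(1+\frac{c_j}2\Bigr).
\end{equation}
Let $k\to\infty$. By \eqref{eq:c}, both ends tend to $s\bigl(W(1)+W(1)^2/2\bigr)$. This proves all three theorems.\qed

\section{More results}

By \eqref{eq:sandwich}, the quantity $\xi(\cC^k)-\sum_v y^j_v$ bounds the error of BP on each individual instance, and it can be read from the messages. In the limit its mean decays geometrically in $k$.

\begin{theorem}
With $s$ and $j$ as above,
\[
\lim_{n\to\infty}\E\Bigl[\xi(\cC^k)-\sum_v y^j_v\Bigr]
\le s\,(c_j-c_{j+1})\Bigl(1+\frac{c_j}2\Bigr)=O\bigl(W(1)^k\bigr).
\]
\end{theorem}

\begin{proof}
The inequality follows from Lemmas \ref{lem:means} and \ref{lem:transfer}. Put $\delta_k=|c_k-W(1)|$. The derivative of $e^{-c}$ at $W(1)$ is $-W(1)$, so $\delta_{k+1}=W(1)\,\delta_k\,(1+O(\delta_k))$. The contraction property gives $\sum_k\delta_k<\infty$, and hence $\delta_k=O(W(1)^k)$.
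\end{proof}

\section{Summary}

The proof has three parts.
\begin{itemize}
\item On any graph, an odd iterate of BP gives feasible prices and a necessary condition for an edge to be selected (Lemmas \ref{lem:edge} and \ref{lem:price}).
\item On the Poisson tree, the resulting lower and upper bounds are $c_{j+1}(1+c_j/2)$ and $c_j(1+c_j/2)$ (Lemmas \ref{lem:law} and \ref{lem:means}).
\item For a fixed number of iterations, expectations on the finite graph converge to those on the tree (Lemma \ref{lem:transfer}).
\end{itemize}
The comparison with the optimum is made on the finite graph, before any limit is taken. This is why we never have to optimize on the infinite tree, or to prove that the messages converge on a given realization of it.

\end{document}
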